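\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\DeclareMathOperator{\rank}{rank}

\title[Mazur's Conjecture and a Second Rational Curve]{Mazur's Conjecture and a Second Rational Curve on Pencils of Quadratic Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a case of Mazur's conjecture due to Gvirtz. If an elliptic curve over $\BQ$ with $j$-invariant $1728$ is twisted by $f(t)=t^4+ct+d$ with $c\neq0$, then the rational $t$ for which the twist has positive rank are dense in $\BR$. Gvirtz's additional assumptions, that $d\neq0$ and that $f$ is non-negative on $\BR$, are not needed.

The proof pairs Gvirtz's rational curve, whose real points lie over a half-line, with a second one lying over the opposite half-line. The only fact about elliptic curves that it uses is the formula for doubling a point.

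The same construction applies to certain polynomials of higher degree, including quintics, and to $j$-invariant $0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A rational curve on an elliptic surface can supply infinitely many fibres of positive rank. To show that these fibres are dense in the real topology, one curve may not be enough, since its real points may lie over only a part of the base. One can then move the points around by means of a second genus $1$ fibration, or look for further curves which cover the remaining part.

We consider pencils of quadratic twists. For an elliptic curve $E:y^2=g(x)$ over $\BQ$ and $D\in\BQ^*$, write $E^D$ for the twist $Dy^2=g(x)$. For $f\in\BQ[t]$, set
\[W(E,f):=\{t\in\BQ : f(t)\neq0,\ \rank E^{f(t)}(\BQ)>0\}.\]
Mazur's conjecture \cite[Conj.~4]{mazur} predicts that this set is either finite or dense in $\BR$. Quadratic $f$ were treated by Rohrlich \cite[Thm.~3]{rohrlich} and cubic $f$ by Kuwata and Wang \cite{kuwata}. The main theorem of \cite{gvirtz} concerns a class of quartics.

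\begin{theorem}[{\cite[Thm.~4.4]{gvirtz}}]\label{thm:gvirtz}
Suppose that $j(E)=1728$ and that $f(t)=t^4+ct+d$, with $c,d\in\BQ^*$, takes no negative value on $\BR$. Then $W(E,f)$ is dense in $\BR$.
\end{theorem}

Gvirtz takes the first of the two routes above. He finds a rational curve on the surface $f(t)y^2=g(x)$ and obtains density in a half-line from Silverman's specialisation theorem. He then shows that the fibration by $x$ has a fibre with a point of infinite order, spreads this point over a real component, and discards the unwanted multiples using Mazur's torsion bound. The sign condition on $f$ is what makes that component cover the $t$-line. Huang \cite{huang} also works with both fibrations to treat certain surfaces $d(1+t^4)y^2=x^3-x$.

Our observation is that the second route is open. The direction of Gvirtz's half-line depends on the sign of $a$ in the equation $E:y^2=x^3+ax$. But $E$ is isogenous to $y^2=x^3-4ax$, where the sign is reversed. This gives a second rational curve, lying over exactly the missing half-line.

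Section~\ref{sec:curves} writes down the two curves. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}, which is Theorem~\ref{thm:gvirtz} without the conditions on $d$ and on the sign of $f$. This proof is self-contained: it needs no second fibration, specialisation theorem or torsion bound, and the isogeny serves only to explain where a formula comes from. Section~\ref{sec:general} contains extensions to higher degree. The separate results of \cite{gvirtz} on superelliptic curves and on Kummer surfaces of products of two elliptic curves are not treated here.

\section{Two Rational Curves on the Quartic Pencil}\label{sec:curves}

An elliptic curve over $\BQ$ with $j$-invariant $1728$ has an equation
\[E:y^2=g(x)=x^3+ax,\qquad a\in\BQ^*.\]
Let $f(t)=t^4+ct+d$ with $c\in\BQ^*$ and $d\in\BQ$.

\begin{theorem}\label{thm:curves}
For $e\in\{a,-4a\}$ and a parameter $s$, put
\[t=t_e(s):=\frac{es^4-d}{c},\qquad r:=\frac ts,\]
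and
\[(x,y):=
\begin{cases}
\left(r^2,\ \dfrac{r}{s^2}\right)&\text{if }e=a,\\[3ex]
\left(\dfrac{r^4-4a}{4r^2},\ \dfrac{r^4+4a}{8r^3s^2}\right)&\text{if }e=-4a.
\end{cases}\]
Then $f(t)=s^4(r^4+e)$ and $f(t)y^2=g(x)$.
\end{theorem}

\begin{proof}
Since $ct+d=es^4$, we have $f(t)=t^4+es^4=s^4(r^4+e)$. The second assertion therefore amounts to the identities
\begin{equation}\label{eq:identities}
g(r^2)=(r^4+a)\,r^2,\qquad
g\left(\frac{r^4-4a}{4r^2}\right)=(r^4-4a)\left(\frac{r^4+4a}{8r^3}\right)^2.
\end{equation}
Both follow from $g(x)=x(x^2+a)$, using $(r^4-4a)^2+16ar^4=(r^4+4a)^2$ for the latter.
\end{proof}

\section{Proof of Mazur's Conjecture for the Quartic Pencil}\label{sec:proof}

We keep the notation of Section~\ref{sec:curves} and write $|\cdot|_2$ for the $2$-adic absolute value on $\BQ$, with $|2|_2=1/2$.

\begin{lemma}\label{lem:order}
Let $D\in\BQ^*$. Every point $P=(x,y)\in E^D(\BQ)$ with $|x|_2^2>|a|_2$ has infinite order.
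\end{lemma}

\begin{proof}
The hypothesis gives $|x^2\pm a|_2=|x|_2^2\neq0$, so $y\neq0$. The tangent at $P$ has slope $(3x^2+a)/(2Dy)$, and hence
\[x(2P)=D\left(\frac{3x^2+a}{2Dy}\right)^2-2x=\frac{(x^2-a)^2}{4x(x^2+a)}.\]
Thus $|x(2P)|_2=4|x|_2$, and $2P$ again satisfies the hypothesis. By induction $|x(2^nP)|_2=4^n|x|_2$, so the points $2^nP$ are pairwise distinct.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $j(E)=1728$ and $f(t)=t^4+ct+d$ with $c\in\BQ^*$ and $d\in\BQ$. Then $W(E,f)$ is dense in $\BR$.
\end{theorem}

\begin{proof}
Fix $e\in\{a,-4a\}$ and take $s\in\BQ^*$ in Theorem~\ref{thm:curves}. As $|s|_2\to\infty$,
\[|r|_2=\left|\frac ec\,s^3-\frac{d}{cs}\right|_2\to\infty.\]
Since $x$ equals $r^2$ or $r^2/4-a/r^2$, also $|x|_2\to\infty$. So there is an $N>0$ such that for all $s$ in
\[S:=\{s\in\BQ:|s|_2>N\}\]
we have $r\neq0$, $f(t)=s^4(r^4+e)\neq0$ and $|x|_2^2>|a|_2$. For these $s$, the point $(x,y)\in E^{f(t)}(\BQ)$ has infinite order by Lemma~\ref{lem:order}. That is, $t_e(S)\subset W(E,f)$.

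The set $S$ is dense in $\BR$, as it contains every $m/2^n$ with $m$ odd and $2^n>N$. By continuity of the polynomial $t_e$, the closure of $W(E,f)$ contains the half-line
\[t_e(\BR)=\{t\in\BR: e(ct+d)\geq0\}.\]
As $a$ and $-4a$ have opposite signs, the two half-lines so obtained cover $\BR$.
\end{proof}

\subsection{Remarks on the Ingredients}

\subsubsection{The First Curve}
The curve with $e=a$ is Gvirtz's. The substitution $s=c/u$ turns our parametrisation into that of \cite[Thm.~4.1]{gvirtz}, and density in the corresponding half-line is \cite[Cor.~4.3]{gvirtz} when $d\neq0$.

\subsubsection{The Second Curve}
The curve with $e=-4a$ was obtained by forming Gvirtz's curve for $E':Y^2=X^3-4aX$ and applying fibrewise the classical $2$-isogeny \cite[III.4.5]{silverman}
\[E'\to E,\qquad (X,Y)\mapsto\left(\frac{X^2-4a}{4X},\ \frac{Y(X^2+4a)}{8X^2}\right).\]
Carrying points on twists through an isogeny is a known device. Rubin and Silverberg \cite[Prop.~2.11]{rubin} use it to construct twists of higher rank, by a method which they note is essentially one of Mestre's. What we add is its use to reverse the half-line, which we have not found in the literature.

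\subsubsection{Points of Infinite Order}
Lemma~\ref{lem:order} is an easy instance of the principle behind the Lutz--Nagell theorem \cite[VIII.7.2]{silverman}. Gvirtz invokes that theorem for $j$-invariant $0$ in \cite[Lem.~4.6]{gvirtz}.

\section{Generalisations to Higher Degree}\label{sec:general}

Nothing above required the curve $w^2=f(t)$ to have genus $1$, so the degree of $f$ can be raised. For this we replace Lemma~\ref{lem:order} by a standard finiteness argument; compare \cite[Lemma, p.~147]{rohrlich}.

\begin{lemma}\label{lem:general}
Let $E:y^2=g(x)$ be any elliptic curve over $\BQ$ and let $f\in\BQ[t]$. Suppose that $t(s)\in\BQ[s]$ and $x(s),y(s)\in\BQ(s)$ satisfy $f(t(s))y(s)^2=g(x(s))$, with $x(s)$ non-constant. Then the closure of $W(E,f)$ contains $t(\BR)$.
\end{lemma}

\begin{proof}
The canonical height on $E(\overline\BQ)$ vanishes on torsion points and differs by a bounded amount from half the logarithmic height of the $x$-coordinate \cite[VIII.9.3]{silverman}. Hence the set $Z$ of rational numbers which are $x$-coordinates of torsion points of $E(\overline\BQ)$ is finite.

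As $x(s)$ is non-constant, $g(x(s))$ and therefore $f(t(s))$ are not identically zero. So for all but finitely many $s\in\BQ$, the values $x(s)$ and $y(s)$ are defined, $D:=f(t(s))\neq0$ and $x(s)\notin Z$. The isomorphism $E^D\to E$, $(x,y)\mapsto(x,y\sqrt D)$, over $\overline\BQ$ then shows that $(x(s),y(s))$ has infinite order. Such $s$ are dense in $\BR$, and $t$ is continuous.
\end{proof}

In the next two theorems, $h,k\in\BQ[t]$ are arbitrary nonzero polynomials, $\lambda,c\in\BQ^*$ and $d\in\BQ$. In their proofs we may assume $\lambda=1$, because $W(E,f)=W(E^\lambda,f/\lambda)$ and twisting preserves the $j$-invariant.

\subsection{The Case of $j$-invariant $1728$}

\begin{theorem}\label{thm:1728}
If $j(E)=1728$ and $f=\lambda h^4+(ct+d)k^4$, then $W(E,f)$ is dense in $\BR$.
\end{theorem}

\begin{proof}
Let $\lambda=1$ and $g(x)=x^3+ax$. For $e\in\{a,-4a\}$ put
\[t=\frac{es^4-d}{c},\qquad r=\frac{h(t)}{s\,k(t)},\]
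so that $f(t)=(s\,k(t))^4(r^4+e)$. The function $r(s)$ is nonzero and odd, hence non-constant. Thus \eqref{eq:identities} provides $x(s)$ and $y(s)$ as in Lemma~\ref{lem:general}. The closure of $W(E,f)$ therefore contains both half-lines $e(ct+d)\geq0$.
\end{proof}

\begin{remark}
Taking $h=1$ and $k=t$ covers all quintics $t^5+dt^4+\lambda$ with $\lambda\neq0$. Gvirtz points out in \cite[Rem.~5.3]{gvirtz} that the method of several elliptic fibrations cannot treat quintic $f$.
\end{remark}

\subsection{The Case of $j$-invariant $0$}
Here the sign is reversed by the classical $3$-isogeny from $y^2=x^3-27b$ to $y^2=x^3+b$.

\begin{theorem}\label{thm:0}
If $j(E)=0$ and $f=\lambda h^3+(ct+d)k^6$, then $W(E,f)$ is dense in $\BR$.
\end{theorem}

This includes $f(t)=t^6+ct+d$, for which \cite[Lem.~4.6]{gvirtz} gives density in a half-line.

\begin{proof}
Let $\lambda=1$ and $g(x)=x^3+b$ with $b\in\BQ^*$. In place of \eqref{eq:identities} we have
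\[g(r)=r^3+b,\qquad
g\left(\frac{r^3-108b}{9r^2}\right)=(r^3-27b)\left(\frac{r^3+216b}{27r^3}\right)^2.\]
After clearing denominators and setting $R=r^3$, the second identity reads
\[(R-108b)^3+729bR^2=(R-27b)(R+216b)^2,\]
and both sides expand to $R^3+405bR^2+34992b^2R-(108b)^3$. For $e\in\{b,-27b\}$ put
\[t=\frac{es^6-d}{c},\qquad r=\frac{h(t)}{s^2k(t)^2},\]
so that $f(t)=(s\,k(t))^6(r^3+e)$. As $h(t)$ and $k(t)$ are nonzero polynomials in $s^6$, the order of $r$ at $s=0$ is congruent to $-2$ modulo $6$. So $r$ is non-constant, and the two identities provide $x(s)$ and $y(s)$ as in Lemma~\ref{lem:general}. The closure of $W(E,f)$ thus contains both half-lines $e(ct+d)\geq0$, and these cover $\BR$ because $b$ and $-27b$ have opposite signs.
\end{proof}

\end{document}
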